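\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{MThm}{Theorem}
\renewcommand{\theMThm}{\Alph{MThm}}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Remark}[Prop]{Remark}
\newtheorem{Ex}[Prop]{Example}
\numberwithin{equation}{section}
\newenvironment{conds}
 {\refstepcounter{equation}%
  \begin{enumerate}[label=\textup{(\theequation\alph*)}]}
 {\end{enumerate}}

\newcommand{\C}{\mathbb C}
\newcommand{\dee}{\partial}
\newcommand{\w}{\wedge}
\renewcommand{\bar}{\overline}

\begin{document}

\title[A short proof for sums of CR functions]
{A short proof of the Barrett--Grundmeier theorems on sums of CR functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barrett and Grundmeier found third-order equations on circular hypersurfaces in $\C^2$ whose solutions are the sums of a CR function and a conjugate-CR function, or of a CR function and a dual-CR function. We prove both theorems, in their local and global forms, by one short argument using Cartan's formula and Stokes' theorem. We also show that the theorem for conjugate structures needs a transversality hypothesis that is implicit in the original, and we prove it under the weakest one possible.
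\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Most functions on the boundary of a domain in $\C^2$ have no pluriharmonic extension, and it is an old problem to recognize those that do by tangential differential equations. On a strongly pseudoconvex boundary they are locally the sums of a CR function and a conjugate-CR function, so the question makes sense for any two CR structures on one hypersurface. Barrett and Grundmeier \cite{BG1} answered it for the conjugate structure and for the projective dual structure when the hypersurface $S$ is \emph{circular}, that is, invariant under $z\mapsto e^{i\theta}z$. Our purpose is to give a simpler proof of their two theorems.

The vector fields in \cite{BG1} are defined only when
\begin{equation}\label{E:origin}
\text{every complex tangent line of $S$ misses the origin.}
\end{equation}
This is automatic in Theorem \ref{T:B} (Lemma \ref{L:circ}), and also in Theorem \ref{T:A} if $S$ is compact and simply-connected (Proposition \ref{P:auto}). The statement of Theorem \ref{T:A} in \cite{BG1} omits \eqref{E:origin}, but it is false without some such hypothesis (Example \ref{X:holes}), so we include it. Nothing is lost: the same proof covers every hypersurface for which the conclusion is true (Proposition \ref{P:sharp}).

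\begin{MThm}\label{T:A}
A strongly pseudoconvex circular hypersurface $S\subset\C^2$ satisfying \eqref{E:origin} carries nowhere-zero tangential vector fields $X,Y$ with the following properties.
\begin{conds}
\item On any open subset of $S$, the CR functions are the solutions of $Xu=0$.\label{A:X}
\item They are also the solutions of $Y\bar u=0$.\label{A:Y}
\item For compact $S$, the functions that extend pluriharmonically to the enclosed domain are the solutions of $XXYu=0$.\label{A:global}
\item On any open subset of $S$, the functions that extend pluriharmonically to the pseudoconvex side are the solutions of $XXYu=0=\bar X\,\bar X\,\bar Yu$.\label{A:local}
\end{conds}
\end{MThm}

\begin{MThm}\label{T:B}
A strongly convex circular hypersurface $S\subset\C^2$ carries nowhere-zero tangential vector fields $X,T$ with the following properties.
\begin{conds}
\item On any open subset of $S$, the CR functions are the solutions of $Xu=0$.\label{B:X}
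\item On any open subset of $S$, the dual-CR functions are the solutions of $Tu=0$.\label{B:T}
\item For compact $S$, the sums of a CR and a dual-CR function are the solutions of $XXTu=0$.\label{B:global}
\item For simply-connected $S$, compact or not, these sums are the solutions of $XXTu=0=TTXu$.\label{B:local}
\end{conds}
\end{MThm}

The idea is to read each third-order equation as asserting the existence of a 1-form. The first equation gives a candidate $\omega$ for the differential of the CR summand, and the only issue is whether $\omega$ is closed. The second equation forces this by linear algebra. On a compact hypersurface, Stokes' theorem forces it.

In \S\ref{S:conj} we review earlier work and the classical extension theorems. The vector fields are constructed in \S\ref{S:proj}. Theorems \ref{T:B} and \ref{T:A} are proved in \S\ref{S:pfB} and \S\ref{S:pfA}. The hypotheses are discussed in \S\ref{S:further}, on which those proofs do not depend.

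\section{Conjugate structures}\label{S:conj}

\subsection{Earlier results}

On the unit sphere, \ref{A:global} is due to Bedford \cite{Bed1} and \ref{A:local} to Audibert \cite{Aud}. Local characterizations on more general hypersurfaces were given by Bedford and Federbush \cite{BeFe}, Bedford \cite{Bed2} and Lee \cite{Lee}. Takeuchi \cite{Tak} proved that on a compact embeddable strongly pseudoconvex 3-manifold the kernel of the CR Paneitz operator consists of CR pluriharmonic functions. He applies Stokes' theorem to a harmonic extension for a complete K\"ahler metric; \eqref{E:L2} below is an elementary relative of that step.

The closest work is \cite{BG1} and its sequel \cite{BG2}. In \cite{BG1} the second operator of each theorem is evaluated on the kernel of the first, using a table of commutators with the rotation field. Each global statement then has its own integration-by-parts formula, and \ref{B:global} also relies on a duality theorem from \cite{Bar}. In \cite{BG2}, statement \ref{B:local} is proved without circularity from the structure equations of an $\mathfrak{sl}_2$-frame. We need none of these computations, nor the duality theorem.

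The fields $X,Y,T$ and the form $\omega$ are those of \cite{BG1}, and describing $X,T$ by \eqref{E:rules} follows \cite{BG2}. Adjusting a 1-form in the bracket direction, as in Lemma \ref{L:key}, is an idea of Lee \cite[\S3]{Lee} and Rumin \cite{Rum}, also used in \cite{BG2}. The passage to a small ball in \S\ref{S:pfB} is borrowed from the usual proof of Leray's Cauchy--Fantappi\`e formula \cite{Ler}.

\subsection{Relation to decomposition on the boundary}

Functions, forms and vector fields are complex-valued and $\mathcal C^\infty$, and extensions are smooth up to the boundary. Hypersurfaces are smooth, embedded and, without loss of generality, connected. For compact $S$ we write $\Omega$ for the enclosed domain.

Let $H\subset\C\otimes TS$ be the complexification of the bundle of complex tangent lines. Strong pseudoconvexity means that
\begin{equation}\label{E:levi}
P,\ Q,\ [P,Q]\ \text{ is a frame for $\C\otimes TS$ whenever $P,Q$ is a frame for $H$.}
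\end{equation}

We quote two classical theorems.
\begin{itemize}
\item (Hartogs--Bochner \cite[Ch.\,IV, \S2]{Ran}.) A CR function on a compact connected hypersurface in $\C^2$ extends holomorphically to $\Omega$.
\item (Lewy \cite[\S14.1]{Bog}.) Near each point, a CR function on a strongly pseudoconvex hypersurface has a unique holomorphic extension to the pseudoconvex side.
\end{itemize}
Lewy's theorem enters only through the following routine consequence.

\begin{Prop}\label{P:ext}
Let $S'$ be open in a strongly pseudoconvex hypersurface. If $u\colon S'\to\C$ is locally of the form $f+\bar g$ with $f,g$ CR, then $u$ extends pluriharmonically to a one-sided neighborhood of $S'$ on the pseudoconvex side.
\end{Prop}

\begin{proof}
Fix a collar $S'\times[0,1)$ on that side. Cover $S'$ by open sets $N_i$ on which $u=f_i+\bar g_i$, with $f_i,g_i$ extending holomorphically to $N_i\times(0,\varepsilon_i)$. On $N_i\cap N_j$ the function $f_i-f_j=\bar g_j-\bar g_i$ is annihilated by $H$, so it is locally constant by \eqref{E:levi}. By uniqueness the extensions differ by the same constants, and the extended functions $f_i+\bar g_i$ patch together.
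\end{proof}

\section{Projective dual structures}\label{S:proj}

\subsection{The vector fields}\label{S:fields}

For $p,q\in\C^2$ put $p\cdot q=p_1q_1+p_2q_2$ and $p^\perp=(p_2,-p_1)$. Then $p^{\perp\perp}=-p$, and for $p\ne0$ the solutions of $p\cdot q=0$ are the multiples of $p^\perp$. Vector fields act on pairs of functions componentwise.

Let $S$ be strongly pseudoconvex, with local defining function $\rho$, and put $\rho'=(\dee\rho/\dee z_1,\dee\rho/\dee z_2)$. Assume \eqref{E:origin}, which says that $z\cdot\rho'\neq0$ on $S$. Then
\[
w=\frac{\rho'}{z\cdot\rho'}\qquad\text{and}\qquad
Y=w_2\frac{\dee}{\dee z_1}-w_1\frac{\dee}{\dee z_2}
\]
are defined on $S$ independently of $\rho$, and $z\cdot w=1$. The fields $Y,\bar Y$ form a frame for $H$, and the tangential fields annihilating $z$ are the multiples of $\bar Y$.

For strongly convex $S$ the map $w$ parametrizes the dual hypersurface, and the \emph{dual CR structure} is the one pulled back by $w$. Thus a function is \emph{dual-CR} when it is annihilated by every vector in $\C\otimes TS$ that annihilates $w$.

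Applying $\bar Y$ and $Y$ to $z\cdot w=1$ gives $z\cdot\bar Yw=0=z\cdot Yw$. Hence $\bar Yw=az^\perp$ and $Yw=bz^\perp$ for some functions $a,b$. Now $[\bar Y,Y]z=\bar Yw^\perp=-az$, so $a$ has no zeros by \eqref{E:levi}. Set
\[
X=a^{-1}\bar Y,\qquad T=Y-bX.
\]
Then
\begin{equation}\label{E:rules}
Xz=0,\qquad Xw=z^\perp,\qquad Tz=Yz=w^\perp,\qquad Tw=0,
\end{equation}
and consequently
\begin{equation}\label{E:brackets}
[X,T]z=[X,Y]z=-z,\qquad [T,X]w=-w.
\end{equation}

The frame $T,X,[T,X]$ sends $w$ to $0,z^\perp,-w$. The last two vectors are independent because $z\cdot w=1$, so the tangential vectors annihilating $w$ are exactly the multiples of $T$. Therefore $X,Y,T$ satisfy \ref{A:X}, \ref{A:Y}, \ref{B:X} and \ref{B:T}.

\begin{Def}
A pair $(P,Q)$ of vector fields on $S$ is \emph{admissible} if $P,Q,[P,Q]$ is a frame and $[P,[P,Q]]$ is a multiple of $P$.
\end{Def}

\begin{Lem}\label{L:adm}
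The pairs $(X,T)$, $(T,X)$, $(X,Y)$ and $(\bar X,\bar Y)$ are admissible.
\end{Lem}

\begin{proof}
Each pair is a frame for $H$, so \eqref{E:levi} applies. By \eqref{E:rules} and \eqref{E:brackets}, the fields $[X,[X,T]]$ and $[X,[X,Y]]$ annihilate $z$, and $[T,[T,X]]$ annihilates $w$. The fourth pair is the conjugate of the third.
\end{proof}

\begin{Remark}
The expanded form of Theorem \ref{T:B} in \cite{BG1} also asks that $T=Y+\psi\bar Y$ and $X=V+\phi\bar V$, where $V$ is the tangential field with $Vw=z^\perp$ and $\bar Vw=0$. The first relation holds by construction, and the second holds because $X-V$ annihilates $w$.
\end{Remark}

\subsection{Circular hypersurfaces}

\begin{Lem}\label{L:circ}
Let $S$ be circular. If $S$ is strongly convex, then \eqref{E:origin} holds. If $S$ is compact and \eqref{E:origin} holds, then $S$ is simply-connected and $0\in\Omega$.
\end{Lem}

\begin{proof}
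We have $0\notin S$, since a real 3-plane $T_0S$ cannot be invariant under multiplication by $i$. Differentiating $\rho(e^{i\theta}z)=0$ at $\theta=0$ shows that $z\cdot\rho'$ is real, so $2z\cdot\rho'$ is the radial derivative $d\rho(z)$. Differentiating twice gives $d\rho(z)=\operatorname{Hess}\rho\,(iz,iz)$, which is nonzero if $S$ is strongly convex.

Under \eqref{E:origin}, $S$ is thus transverse to the rays from $0$. For compact $S$ the map $z\mapsto z/|z|$ is then a covering of the unit sphere, hence a diffeomorphism.
\end{proof}

\section{Proof of Theorem \ref{T:B}}\label{S:pfB}

The three lemmas of this section serve for both theorems. The first two apply on any open subset of $S$.

Call a 1-form $\omega$ \emph{$P$-basic} if $\omega(P)=0$ and $\iota_Pd\omega=0$. If $u=f+g$ with $Pf=0=Qg$, then $\omega=df$ satisfies
\begin{equation}\label{E:omega}
\omega\text{ is $P$-basic}\qquad\text{and}\qquad\omega(Q)=Qu.
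\end{equation}
Conversely, an exact solution $\omega=df$ of \eqref{E:omega} gives such a decomposition, $u=f+(u-f)$. Note that \eqref{E:omega} is unchanged when $P$ and $Q$ are multiplied by nowhere-zero functions.

\begin{Lem}\label{L:key}
For an admissible pair $(P,Q)$, \eqref{E:omega} has a solution if and only if $PPQu=0$.
\end{Lem}

\begin{proof}
Put $N=[P,Q]$. A 1-form with $\omega(P)=0$ and $\omega(Q)=Qu$ is determined by the function $\lambda=\omega(N)$, which may be chosen freely. Since $\omega([P,N])=0$, Cartan's formula gives
\[
d\omega(P,Q)=PQu-\lambda,\qquad d\omega(P,N)=P\lambda .
\]
Both vanish exactly when $\lambda=PQu$ and $PPQu=0$.
\end{proof}

\begin{Lem}\label{L:local}
Let $P,Q,[P,Q]$ be a frame. If $\omega$ solves \eqref{E:omega} for $(P,Q)$ and $\omega'$ solves it for $(Q,P)$, with the same $u$, then $d\omega=0$.
\end{Lem}

\begin{proof}
The form $\eta=\omega+\omega'-du$ annihilates $P$ and $Q$, and $\eta([P,Q])=-d\eta(P,Q)=0$. Hence $\eta=0$. So $d\omega=-d\omega'$ is annihilated by both $\iota_P$ and $\iota_Q$, and in three dimensions such a 2-form is zero.
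\end{proof}

\begin{proof}[Proof of \ref{B:local}]
Apply Lemma \ref{L:key} to $(X,T)$ and $(T,X)$. If $u$ decomposes, then \eqref{E:omega} is solvable for both pairs, so both equations hold. If both equations hold, the solution $\omega$ for $(X,T)$ is closed by Lemma \ref{L:local}. It is therefore exact, and $u$ decomposes.
\end{proof}

\begin{Lem}\label{L:global}
Let $S$ be compact, and let $\omega$ solve \eqref{E:omega} for $(X,Q)$, where $Q$ is $T$ or $Y$. Then $\omega$ extends to a holomorphic 1-form on $\Omega$, and
\[
\int_S d\omega\w\kappa=0\qquad\text{for every 1-form $\kappa$ on $S$ with $\iota_Qd\kappa=0$.}
\]
\end{Lem}

\begin{proof}
On $S$ the forms $dz_1,dz_2$ are a basis for the annihilator of $X$, so $\omega=f_1\,dz_1+f_2\,dz_2$. From $0=\iota_Xd\omega=(Xf_1)\,dz_1+(Xf_2)\,dz_2$ we see that $f_1,f_2$ are CR, and they extend by the Hartogs--Bochner theorem. By Stokes' theorem on $S$,
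\[
\int_S d\omega\w\kappa=\int_S(\omega-du)\w d\kappa .
\]
The last integrand is a form of top degree annihilated by $\iota_Q$, so it is zero.
\end{proof}

For the extended form we write $d\omega=h\,dz_1\w dz_2$, with $h$ holomorphic on $\Omega$.

\begin{proof}[Proof of \ref{B:global}]
By Lemma \ref{L:circ}, $S$ is simply-connected and $\Omega$ contains a closed ball $B=\{|z|\le r\}$. Necessity follows from \ref{B:local}. Suppose that $XXTu=0$, and let $\omega$ solve \eqref{E:omega} for $(X,T)$. It suffices to show that $h=0$.

Extend $w$ from $S$ to $\bar\Omega$ as follows. On $B$ put $w=\bar z/r^2$. On the shell between $B$ and $S$, take any smooth $v$ that agrees with $w$ on both boundary components, and put
\[
w=v+(1-z\cdot v)\,\bar z/|z|^2 .
\]
This has the same boundary values as $v$, and $z\cdot w=1$ throughout the shell. The linear relation $w\cdot dz+z\cdot dw=0$ then forces $dz_1\w dz_2\w dw_1\w dw_2=0$ there.

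For $j,k\geq0$ let $\kappa=(j+1)^{-1}w_1^{j+1}w_2^k\,dw_2$. On $S$ the form $d\kappa=w_1^jw_2^k\,dw_1\w dw_2$ is annihilated by $\iota_T$. Lemma \ref{L:global} and Stokes' theorem, first on the shell and then on $B$, give
\[
0=\int_Sd\omega\w\kappa=\int_{bB}d\omega\w\kappa
=\frac{4}{r^{2(j+k+2)}}\int_Bh\,\bar z_1^{\,j}\,\bar z_2^{\,k}\,d\mathrm{vol}.
\]
Monomials are orthogonal on $B$, so every Taylor coefficient of $h$ at $0$ vanishes. Thus $h=0$.
\end{proof}

\section{Proof of Theorem \ref{T:A}}\label{S:pfA}

The pair $(\bar X,\bar Y)$ is a rescaling of $(Y,X)$. By Lemma \ref{L:key}, the equations $XXYu=0$ and $\bar X\,\bar X\,\bar Yu=0$ therefore say that \eqref{E:omega} is solvable for $(X,Y)$ and for $(Y,X)$, respectively.

\begin{proof}[Proof of \ref{A:local}]
If $U$ is a pluriharmonic extension of $u$, then $\dee U$ and $\bar\dee U$ are closed, and their pull-backs to $S$ solve \eqref{E:omega} for the two pairs. Conversely, if both equations hold, the solution $\omega$ for $(X,Y)$ is closed by Lemma \ref{L:local}. So on each simply-connected open subset $u$ is the sum of a CR and a conjugate-CR function, and Proposition \ref{P:ext} gives the extension.
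\end{proof}

\begin{proof}[Proof of \ref{A:global}]
Necessity follows from \ref{A:local}. Suppose that $XXYu=0$, and let $\omega$ solve \eqref{E:omega} for $(X,Y)$. Since $\bar\omega$ is $Y$-basic, we may take $\kappa=\bar\omega$ in Lemma \ref{L:global}:
\begin{equation}\label{E:L2}
0=\int_Sd\omega\w\bar\omega=\int_\Omega d\omega\w d\bar\omega=4\int_\Omega|h|^2\,d\mathrm{vol}.
\end{equation}
Thus $\omega$ is closed, and it is exact on $S$ by Lemma \ref{L:circ}. Hence $u=f+\bar g$ with $f,g$ CR, and the Hartogs--Bochner theorem extends both terms.
\end{proof}

\section{Further comments}\label{S:further}

\subsection{The role of circularity}

Circularity and convexity were used only through Lemma \ref{L:circ}. So \ref{A:local} and \ref{B:local} hold on every strongly pseudoconvex $S$ satisfying \eqref{E:origin}, with dual-CR functions defined as in \S\ref{S:fields}. The global statements hold if, in addition, $S$ is compact and simply-connected and encloses the origin. For Theorem \ref{T:A} the exact condition is the following; the case $c=z$ is \eqref{E:origin}.

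\begin{Prop}\label{P:sharp}
Let $S\subset\C^2$ be strongly pseudoconvex. If there are nowhere-zero tangential fields satisfying \ref{A:X}, \ref{A:Y} and \ref{A:local}, then there is a CR map $c\colon S\to\C^2$ with $c\cdot\rho'$ nowhere zero. If there is such a map, then all the conclusions of Theorem \ref{T:A} hold.
\end{Prop}

\begin{proof}
Given the fields, we have $Xz=0=Y\bar z$ and $XXYz=0$. So $c=-XYz=[Y,X]z$ is CR, and $c\cdot\rho'=\dee\rho([Y,X])\neq0$ by \eqref{E:levi}.

Given $c$, define $Y$ as in \S\ref{S:fields} but with $w=\rho'/(c\cdot\rho')$. From $c\cdot w=1$ we get $\bar Yw=ac^\perp$ and $[\bar Y,Y]z=-ac$, so again $a$ has no zeros. With $X=a^{-1}\bar Y$, the map $[X,Y]z=-c$ is CR. Hence $(X,Y)$ and $(\bar X,\bar Y)$ are admissible, and \S\ref{S:pfA} applies through \eqref{E:L2}.

It remains to finish \ref{A:global} without simple connectivity. We know that $\omega$ is closed on $\bar\Omega$. The form $\tau=d\bar u-\bar\omega$ on $S$ then solves \eqref{E:omega} for $(X,Y)$ and $\bar u$, so it too has a closed holomorphic extension. The closed form $\omega+\bar\tau$ on $\bar\Omega$ pulls back to $du$. The restriction $H^1(\bar\Omega;\C)\to H^1(S;\C)$ is injective, by the Mayer--Vietoris sequence for the two sides of $S$ in $\C^2$. So $\omega+\bar\tau=dU$ with $U=u$ on $S$, and $U$ is pluriharmonic because $\dee U=\omega$ is holomorphic.
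\end{proof}

\subsection{The transversality hypothesis}

\begin{Prop}\label{P:auto}
Let $S$ be compact, circular and strongly pseudoconvex. If $S$ is simply-connected, or if $0\in\Omega$, then \eqref{E:origin} holds.
\end{Prop}

\begin{proof}
If $S$ is simply-connected, then $H^1(\bar\Omega;\C)=0$ by the injectivity just noted, and $H^3(\bar\Omega;\C)=0$ by Alexander duality. So $\chi(\bar\Omega)>0$. The self-map $z\mapsto-z$ of $\bar\Omega$ is homotopic to the identity, and by Lefschetz's theorem it has a fixed point. Since $0\notin S$, we have $0\in\Omega$ in either case.

Take a defining function $\rho$ that is plurisubharmonic near $\bar\Omega$, and average it over rotations. The set of $z\in\Omega$ whose disc $\{\lambda z:|\lambda|\le1\}$ lies in $\Omega$ is open and nonempty. On it $\rho(\lambda z)\le\rho(z)$ by the maximum principle, so it is also closed in $\Omega$ and equals $\Omega$. For $z\in S$, the function $s\mapsto\rho(e^sz)$ is therefore convex for $s\le0$, negative near $-\infty$, and zero at $0$. Its derivative $2\operatorname{Re}(z\cdot\rho')$ at $0$ is thus positive.
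\end{proof}

\begin{Ex}\label{X:holes}
Let $D\subset\C$ be a bounded smooth domain with two holes. Solving $\Delta\varphi=1$ with $\varphi=0$ on $bD$ gives a strictly subharmonic defining function for $D$. In the coordinates $\zeta=z_1/z_2$, $t=z_2$ on $\{z_2\ne0\}$, put
\[
\rho=\varphi(\zeta)+(\log|t|)^2,\qquad S=\{\zeta\in\bar D,\ \rho=0\}.
\]
Then $S$ is a compact, connected, circular, strongly pseudoconvex hypersurface. We claim that no nowhere-zero tangential fields on $S$ satisfy \ref{A:X}, \ref{A:Y} and \ref{A:local}.

Otherwise, Proposition \ref{P:sharp} and the Hartogs--Bochner theorem give a holomorphic field $Z=p\,\dee/\dee\zeta+q\,\dee/\dee t$ on $\Omega$ with $Z\rho\neq0$ on $S$. The function
\[
\zeta\longmapsto(Z\rho)\bigl(\zeta,e^{\sqrt{-\varphi(\zeta)}}\bigr)
\]
is continuous and nowhere zero on $\bar D$, so its total winding number along $bD$ is $0$. On $bD$ it equals $p(\zeta,1)\,\dee\varphi/\dee\zeta$. The first factor is holomorphic on $D$, so its winding number is nonnegative. The second is the conjugate of an outward normal, so its winding number is $-\chi(D)=1$. This is a contradiction.
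\end{Ex}

\end{document}
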